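\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\VV}{\mathcal V}
\newcommand{\Einf}{\mathbb E_\infty}
\newcommand{\RLog}{\mathbb R\mathbf{Log}}
\newcommand{\ol}{\overline}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\spet}{\text{\upshape Sp\'et}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Def}{Def}
\newcommand{\umap}{\underline{\map}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{cov}[thm]{Convention}

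\title{A smooth atlas for the moduli stacks of derived and spectral logarithmic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof that Zhang's moduli stacks of derived and spectral log structures are algebraic. The proof exhibits a smooth atlas by spectra of monoid algebras. It uses neither deformation theory nor Artin--Lurie representability, and it works over any base. For $0$-admissible fine log structures we obtain Zhang's representability theorem without its $G$-ring hypothesis. In every other case the theorem is false as printed: we give counterexamples and prove a corrected form.
\end{abstract}

\tableofcontents

\section{Introduction}

This article is about the main theorem of \cite{Z}, which carries Olsson's stack of log structures \cite{Ols} into the derived and spectral log geometry of Rognes \cite{Rog} and Sagave--Sch\"urg--Vezzosi \cite{SSV}. We first prove algebraicity by constructing an atlas. We then explain which of the original definitions have to be changed, and why.

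\subsection{Moduli of classical log structures}

For a fine log scheme $(S,L)$ in the sense of Kato \cite{Kato}, let $\mathbf{Log}_{(S,L)}$ be the stack that assigns to $f:T\to S$ the groupoid of fine log structures $M$ on $T$ with a map $f^*L\to M$.

\begin{thm}[{\cite[Theorem 1.1]{Ols}}]
The stack $\mathbf{Log}_{(S,L)}$ is algebraic and locally of finite presentation over $S$.
\end{thm}

Olsson also describes this stack locally by spectra of monoid algebras and their toric quotients \cite[Section 5]{Ols}; see \cite{BCW} for a recent account. A derived version of the rank one toric quotient is used in \cite{JL}.

\subsection{The derived and spectral statement}

Now let $(S,L)$ be a spectral or derived log Deligne--Mumford stack, and put $\Lambda=\mathbb S$ or $\Lambda=\Z$ accordingly. We call a log structure \emph{Z-coherent} if it locally has a chart $Q$ such that $\Lambda[Q]$ is almost finitely presented over $\Lambda$, and \emph{Z-fine} if in addition $\pi_0Q$ can be taken integral. These are the notions called coherent and fine in \cite{Z}. A log structure is \emph{$n$-admissible} if its pullback to the classical truncation is an $n$-truncated sheaf.\footnote{In \cite{Z} this condition is phrased on a chart, and then used for the sheaf in the proof of truncatedness and in the comparison with Olsson's stack. We always mean the condition on the sheaf. Examples \ref{ex:open} and \ref{ex:finite} apply to both readings.}

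The central assertion of \cite[Theorems 1.10, 6.1 and 6.11]{Z} is that, when $S$ is covered by $G$-rings, the $n$-admissible Z-coherent (or Z-fine) log structures over $(S,L)$ form an $(n+1)$-Artin stack, locally almost of finite presentation. \emph{Outside the case of $0$-admissible Z-fine structures, this assertion is false}, already over a field. We make three changes.

\begin{enumerate}
\item The $n$-admissible locus need not be open, and need not be an Artin stack (Example \ref{ex:open}). We replace it by its interior.
\item Finiteness of $\Lambda[Q]$ does not make the moduli problem locally almost of finite presentation (Example \ref{ex:finite}). We call a log structure \emph{coherent} if it locally has a chart that is almost finitely presented as a monoid.
\item Integrality of a chart is not preserved by first-order deformations (Example \ref{ex:fine}). We relax it, and call a coherent $M$ \emph{fine} if the stalks of $\pi_0(M/\OO^\times)$ are integral.
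\end{enumerate}

For $\mu\in\{\mathrm{qcoh},\mathrm{coh},\mathrm{fin}\}$, let $\RLog^\mu_{(S,L)}$ send $f:T\to S$ to the anima of pairs $(M,f^*L\to M)$ with $M$ quasi-coherent, coherent or fine, respectively. Let $\RLog^{n,\mu}_{(S,L)}$ be the union of those open substacks all of whose objects are $n$-admissible.

\begin{thm}[Theorems \ref{thm:atlas} and \ref{thm:cot}]\label{thm:main}
Let $(S,L)$ be a spectral or derived log Deligne--Mumford stack with $L$ of type $\mu$.
\begin{enumerate}
\item $\RLog^\mu_{(S,L)}$ is an \'etale sheaf, and the $\RLog^{n,\mu}_{(S,L)}$ form an increasing sequence of open substacks.
\item If $\mu\in\{\mathrm{coh},\mathrm{fin}\}$, then $\RLog^{n,\mu}_{(S,L)}$ is $(n+1)$-Artin and locally almost of finite presentation over $S$. The union over all $n$ is therefore locally Artin.
\item $\RLog^\mu_{(S,L)}\to S$ has a $(-1)$-connective cotangent complex.
\item Let $(B,P)\to(A,Q)$ be a map of log rings whose associated log structures are of type $\mu$. Then the cotangent complex of $\spec A\to\RLog^\mu_{\spet(B,P)}$ is Gabber's complex $\LL^G_{(A,Q)/(B,P)}$.
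\end{enumerate}
\end{thm}

No Noetherian hypothesis is imposed on $S$. The next result relates our stacks to the original ones.

\begin{thm}[Propositions \ref{prop:finite} and \ref{prop:interior}, Theorem \ref{thm:zero}]\label{thm:compare}
{\ }
\begin{enumerate}
\item For Z-coherent $L$, the whole stack of $0$-admissible Z-fine log structures is $1$-Artin and locally almost of finite presentation over $S$. None of the three changes is needed here.
\item The two finiteness conditions on a chart agree if its components are simply connected. In particular they agree for discrete charts.
\item In the derived context, every $n$-admissible coherent object lies in $\RLog^{n+1,\mathrm{coh}}_{(S,L)}$. Hence the union in Theorem \ref{thm:main}(2) is the entire admissible locus.
\end{enumerate}
\end{thm}

\subsection{The method}

The proof in \cite{Z} develops a deformation theory of log rings, checks cohesiveness, nilcompleteness, integrability and finite presentation, and proves a spectral form of the Artin--Lurie theorem. We use instead the fiber sequence
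\[
M\longrightarrow \ol M\longrightarrow B\OO^\times,\qquad \ol M=M/\OO^\times .
\]
Maps from a suitably finite monoid $Q$ to $\ol M$ are parametrized by an \'etale stack. If $Q^\gp$ is free of rank $r$, their lifts to $M$ form a $GL_1^r$-torsor, inside which the charts form an open substack. So $\spec\Lambda[Q]$ is smooth over the moduli stack. One pullback of monoids shows that charts with free group completion exist locally.

The plan of covering the stack by charts is Olsson's \cite{Ols}. The pullback in Lemma \ref{lem:free} is a homotopical form of Kato's construction of charts \cite[Lemma 2.10]{Kato}. Charts for $\ol M$, and the description of log structures by maps to $\OO/\OO^\times$, go back to Deligne--Faltings and Borne--Vistoli \cite{BV}. Our contribution is to observe that, with homotopy quotients, these ideas need no integrality and give a smooth atlas even over the sphere spectrum. No result of \cite{Z} is used.

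\subsection{Outline}

Sections \ref{sec:monoids} and \ref{sec:charts} contain four lemmas on monoids and charts. Section \ref{sec:alg} proves Theorem \ref{thm:main}. Section \ref{sec:compare}, which is not needed for that proof, contains Theorem \ref{thm:compare} and the counterexamples.

\section{Animated and \texorpdfstring{$\Einf$}{E-infinity}-monoids}\label{sec:monoids}

\begin{cov}
We treat both contexts at once. Rings and monoids are either connective $\Einf$-rings and $\Einf$-monoids, or animated rings and animated monoids. Monoids are written additively. A \emph{group} is a grouplike monoid, that is, a connective $\Lambda$-module. We write $N^\times$ for the units of $N$, and $\Fr(r)$ for the free monoid on $r$ generators, so that $\Fr(r)^\gp=\Lambda^r$. A monoid is \emph{sharp} if $N^\times=0$. A \emph{face} is a nonempty union of components $F\subset N$ such that $a+b\in F$ if and only if $a,b\in F$. \emph{Integral} means cancellative.
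\end{cov}

\subsection{Quotients}

For a map $F\to N$, let $N/F$ be the pushout $N\sqcup_F0$, and put $\ol N=N/N^\times$. Finite coproducts of monoids are products, and sifted colimits are computed on underlying animae. Thus $N/F$ is the realization of the bar construction $N\times F^\bullet$. The same holds for monoids in any $\infty$-topos, as does the next lemma.

\begin{defn}
A map $c:N\to H$ to a sharp monoid is a \emph{presentation} if $N/c^{-1}(0)\to H$ is an equivalence.
\end{defn}

\begin{lem}\label{lem:quot}
{\ }
\begin{enumerate}
\item If $G\to N$ is a map from a group, then $N\to N/G\to BG$ is a fiber sequence. Conversely, if $N$ is the fiber of a map of monoids $H\to BG$, then $N/G\simeq H$.
\item $\ol N$ is sharp, and the preimage of $0$ in $N$ is $N^\times$.
\item Let $H$ be sharp. A map $c:N\to H$ factors through a map $c':N/F\to H$ if and only if $F$ maps into $c^{-1}(0)$, and the factorization is then unique. Moreover $c'^{-1}(0)=c^{-1}(0)/F$, so $c$ is a presentation if and only if $c'$ is. In particular $\map(\ol N,H)\simeq\map(N,H)$.
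\end{enumerate}
\end{lem}

\begin{proof}
(1) The map from the action groupoid $N\times G^\bullet$ to $G^\bullet$ is cartesian, so the first claim follows by descent. For the converse, $N\to H$ is a pullback of the effective epimorphism $0\to BG$, and its \v Cech nerve is $N\times G^\bullet$.

(2) By (1), $N\to\ol N$ is an $N^\times$-torsor. So a section of $N$ is invertible exactly when its image is, and $\ol N^\times=N^\times/N^\times=0$.

(3) The map $0=H^\times\to H$ is a monomorphism, so a nullhomotopy of $F\to H$ is unique if it exists. To compute $c'^{-1}(0)$, pull the bar construction back along $0\to H$.
\end{proof}

\subsection{Finiteness}

\begin{defn}
A monoid $Q$ is \emph{$m$-finite} if $\map(Q,-)$ preserves filtered colimits of $m$-truncated monoids. It is \emph{almost finitely presented} (afp) if it is $m$-finite for all $m$. We use the same abbreviation for rings.
\end{defn}

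These conditions are stable under finite colimits. The Hilbert basis theorem (\cite[Proposition 7.2.4.31]{HA}, \cite[Proposition 3.1.5]{DAG}) says that an algebra $A$ over $\mathbb S$ or $\Z$ is afp if and only if $\pi_0A$ is a finitely generated ring and each $\pi_iA$ is a finitely generated $\pi_0A$-module. Using base change to $\Z$ in one direction and the Atiyah--Hirzebruch spectral sequence in the other, we get:
\begin{equation}\label{eq:hilbert}\tag{$*$}
\Lambda[Q]\text{ is afp}\iff
\begin{array}{l}
\pi_0Q\text{ is a finitely generated monoid, and each}\\
H_i(Q;\Z)\text{ is a finitely generated $\Z[\pi_0Q]$-module.}
\end{array}
\end{equation}

\begin{lem}\label{lem:fin}
{\ }
\begin{enumerate}
\item If $Q$ is afp, so is $\Lambda[Q]$. If $\Lambda[Q]$ is afp, then $Q$ is $0$-finite and $Q^\gp$ has finitely generated homotopy groups.
\item If $Q^\gp$ has finitely generated homotopy groups and $\ol Q\simeq\ol{Q'}$ for some afp monoid $Q'$, then $Q$ is afp.
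\item Let $H$ be a sharp $m$-truncated sheaf of monoids, and suppose that $\ol Q\simeq\ol{Q'}$ with $Q'$ $m$-finite. Then the formation of the sheaf $\umap(Q,H)$ commutes with inverse images. In particular, two maps $Q\to H$ that are homotopic on the stalk at a point are homotopic near that point.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first claim follows from the adjunction $\map(\Lambda[Q],A)=\map(Q,\Omega^\infty A)$. Suppose that $\Lambda[Q]$ is afp. By \eqref{eq:hilbert}, $\pi_0Q$ is finitely generated, hence finitely presented by R\'edei's theorem \cite[Section I.2.1]{Ogus}. Let $G$ be the identity component of $Q^\gp$. The group completion theorem \cite{MS} gives
\[
H_i(Q)\otimes_{\Z[\pi_0Q]}\Z[\pi_0Q^\gp]\cong H_i(Q^\gp)\cong H_i(G)\otimes\Z[\pi_0Q^\gp].
\]
So the groups $H_i(G)$ are finitely generated. Since $G$ is a simple space, so are the $\pi_iG$, by Serre's theorem.

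(2) By Lemma \ref{lem:quot}, for every monoid $N$ we have
\[
\map(Q,N)\simeq\fib\bigl(\map(Q',\ol N)\to\map(Q^\gp,BN^\times)\bigr).
\]
The functors $N\mapsto\ol N$ and $N\mapsto BN^\times$ preserve filtered colimits and take $m$-truncated monoids to $(m+1)$-truncated ones. As $Q'$ is afp and $Q^\gp$ is an almost perfect $\Lambda$-module, the claim follows.

(3) We have $\umap(Q,H)=\umap(\tau_{\le m}Q',H)$. The object $\tau_{\le m}Q'$ is compact among $m$-truncated monoids, so it is built there from $\tau_{\le m}\Fr(1)$ by finite colimits and retracts. Hence the mapping sheaf is built from $H$ by finite limits and retracts, and inverse images preserve these.
\end{proof}

\section{Log stacks and their charts}\label{sec:charts}

We recall the basic definitions \cite{Rog,SSV}. Let $T$ be a Deligne--Mumford stack, and view $\OO=\OO_T$ as a sheaf of multiplicative monoids on its \'etale $\infty$-topos. A map of sheaves of monoids $\alpha:N\to\OO$ is a \emph{log structure} if $\alpha^{-1}(\OO^\times)\to\OO^\times$ is an equivalence. The logification $N^a=N\sqcup_{\alpha^{-1}(\OO^\times)}\OO^\times$ is left adjoint to the inclusion of log structures. The pullback along $f:T'\to T$ is $M_{T'}=f^*M=(f^{-1}M)^a$. Since $f^{-1}\OO_T\to\OO_{T'}$ is local, we have
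\[
\ol{N^a}=N/\alpha^{-1}(\OO^\times),\qquad \ol{f^*M}=f^{-1}\ol M .
\]

A \emph{chart} is a map $Q\to M$ from a constant sheaf that induces $Q^a\simeq M$, and $M$ is \emph{quasi-coherent} if it has charts \'etale locally. By Lemma \ref{lem:quot}(1), a map of log structures $g$ is an equivalence if and only if $\ol g$ is. Thus $Q\to M$ is a chart if and only if $Q\to\ol M$ is a presentation.

Below, $x$ denotes a geometric point, and ``near $x$'' means on an \'etale neighborhood.

\begin{lem}\label{lem:local}
{\ }
\begin{enumerate}
\item Suppose that $M$ has a chart $Q$ with $\pi_0Q$ finitely generated. Then the identity of $\ol M_x$ extends to a presentation $\ol M_x\to\ol M$ near $x$. In particular, the nearby stalks of $\ol M$ are quotients of $\ol M_x$ by faces. If $Q$ is afp, then $\ol M_x\simeq\ol{Q'}$ for an afp monoid $Q'$.
\item Let $g:M'\to M$ be a map of coherent log structures, with $\ol M$ $m$-truncated for some $m$. If $\ol g_x$ is an equivalence, then $g$ is an equivalence near $x$.
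\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\ol M_x=Q/F$, where $F$ is the face of elements that become units at $x$. The monoid $\pi_0F$ is generated by those generators of $\pi_0Q$ that it contains. So $F$ maps to units near $x$, and there $Q/F\to\ol M$ is a presentation by Lemma \ref{lem:quot}(3). For the last claim, choose $\Fr(r)\to F$ surjective on $\pi_0$, and put $Q'=Q/\Fr(r)$. Then $Q'$ and $Q/F$ have the same maps to sharp monoids, so $\ol{Q'}\simeq Q/F$.

(2) Identify $\ol{M'}_x$ with $Q_0=\ol M_x$ by $\ol g_x$. Choose presentations $c':Q_0\to\ol{M'}$ and $c:Q_0\to\ol M$ as in (1). By Lemma \ref{lem:fin}(3), $\ol gc'\simeq c$ near $x$. Since $\ol g^{-1}(0)=0$, we get $c'^{-1}(0)=c^{-1}(0)$. So $\ol g$ is an equivalence there, both sides being $Q_0/c^{-1}(0)$.
\end{proof}

The next lemma produces the charts that make up the atlas.

\begin{lem}\label{lem:free}
Let $Q_0$ be a sharp monoid with $\pi_0Q_0$ finitely generated, and let $Q_0\to\ol M$ be a presentation. Let $P\to M$ be a map from a constant monoid, together with a factorization of $P\to\ol M$ through a map of monoids $P\to Q_0$. Then \'etale locally $P\to M$ factors as $P\to Q\to M$, where $Q\to M$ is a chart, $\ol Q\simeq Q_0$, and $Q^\gp\simeq P^\gp\oplus\Lambda^r$ under $P^\gp$.
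\end{lem}

\begin{proof}
Choose an extension $E=P\oplus\Fr(r)\to Q_0$ that is surjective on $\pi_0$. Locally the $r$ generators lift to $M$, which gives a map $E\to M$. The quotient $C=Q_0/E$ is connected, so $C=BK$ for a group $K$. Let $Q$ be the fiber of $Q_0\to C$. The lift $E\to M$ is a nullhomotopy of $E\to B\OO^\times$, so we obtain a map of fiber sequences under $E$:
\[
\begin{array}{ccccc}
Q&\longrightarrow&Q_0&\longrightarrow&C\\
\downarrow&&\downarrow&&\downarrow\\
M&\longrightarrow&\ol M&\longrightarrow&B\OO^\times .
\end{array}
\]
By Lemma \ref{lem:quot}(1), $Q/K\simeq Q_0$. Hence $Q\to M$ is a chart, by Lemma \ref{lem:quot}(3). Since $Q_0$ is sharp, $K=Q^\times$ and $\ol Q\simeq Q_0$.

Finally, $Q_0/Q\simeq0/K=C=Q_0/E$. Group completion preserves pushouts, so $Q_0^\gp/E^\gp\to Q_0^\gp/Q^\gp$ is an equivalence of $\Lambda$-modules. Therefore $Q^\gp\simeq E^\gp=P^\gp\oplus\Lambda^r$.
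\end{proof}

\section{Algebraicity of the moduli stack}\label{sec:alg}

We drop the subscript $(S,L)$. Sheaves, and therefore diagrams of sheaves of monoids, satisfy \'etale descent \cite[Theorem 6.1.3.9]{HTT}. Being a log structure, being of type $\mu$ and being $n$-admissible are local conditions. This proves Theorem \ref{thm:main}(1), and shows that all objects of $\RLog^{n,\mu}$ are $n$-admissible.

If $\pi_0Q$ is integral and $F$ is a face, then $\pi_0(Q/F)$ is integral. So $\RLog^{\rm fin}$ is open in $\RLog^{\rm coh}$, by Lemma \ref{lem:local}(1).

\subsection{The atlas}

A $0$-Artin stack is an algebraic space, that is, a Deligne--Mumford stack whose values on discrete rings are discrete. An \'etale sheaf is $(n+1)$-Artin if it admits a smooth, relatively $n$-Artin surjection from a disjoint union of affines. Its diagonal is then $n$-Artin, and almost finite presentation can be tested on the atlas \cite[Section 5]{DAG}. By induction on $n$, using an \'etale atlas, a Deligne--Mumford stack whose values on discrete rings are $n$-truncated is $n$-Artin. In the spectral context smooth means differentially smooth, as in \cite{Z}. In both contexts $GL_1$ is smooth, being open in the spectrum of the free algebra on one generator.

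The following theorem contains Theorem \ref{thm:main}(2).

\begin{thm}\label{thm:atlas}
Let $\VV\subset\RLog^{\rm coh}$ be an open substack all of whose objects are $n$-admissible. Assume either that $L$ is coherent, or that $L$ is Z-coherent and $\ol M$ is discrete for every object $M$ of $\VV$. Then $\VV$ is $(n+1)$-Artin and locally almost of finite presentation over $S$.
\end{thm}

\begin{proof}
The claim is \'etale local on $S$, so let $S=\spec R$ and let $P\to L$ be a chart of the assumed kind. Put $m=n+1$ in the first case and $m=0$ in the second. In both cases $\Lambda[P]$ is afp and $P$ is $m$-finite, by Lemma \ref{lem:fin}(1). Also $\ol M$ is $m$-truncated for every object of $\VV$, since it can be computed on the classical truncation.

Consider the maps $P\to Q$ with $Q$ afp and $Q^\gp/P^\gp\simeq\Lambda^r$ for some $r$. Up to equivalence they form a set. For each of them put
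\[
U_Q=\spec\bigl(R\otimes_{\Lambda[P]}\Lambda[Q]\bigr).
\]
This is afp over $S$, and its log structure $Q^a$ defines a map $U_Q\to\RLog^{\rm coh}$. Let $U_Q^\circ\subset U_Q$ be the open preimage of $\VV$. It suffices to show that $\coprod_QU_Q^\circ\to\VV$ is smooth, relatively $n$-Artin and surjective. Fix a map $T\to\VV$ with $T$ affine, given by a log structure $M$ and a map $P\to M$.

\smallskip
\emph{Smoothness.} Define functors on affines $T'$ over $T$ by
\[
X(T')=\map_{P/}\bigl(Q,\Gamma(T',M_{T'})\bigr),\qquad
Y(T')=\map_{P/}\bigl(Q,\Gamma(T',\ol{M_{T'}})\bigr).
\]
By the universal property of logification, a point of $X(T')$ is an $S$-map $T'\to U_Q$ together with a map of log structures $g:Q^a\to M_{T'}$ under $L_{T'}$. The fiber product $W=U_Q^\circ\times_\VV T$ is the subfunctor on which $g$ is an equivalence. We examine the three maps
\[
W\longrightarrow X\longrightarrow Y\longrightarrow T .
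\]

The first is an open immersion. Indeed, by Lemma \ref{lem:local}(2) it is cut out by the open set of points $x$ at which $\ol g_x$ is an equivalence.

The second is a $GL_1^r$-torsor. Indeed, applying $\map_{P/}(Q,-)$ to $M\to\ol M\to B\OO^\times$ exhibits $X$ as the fiber of a map
\[
Y\longrightarrow\map(Q^\gp/P^\gp,BGL_1)=BGL_1^r .
\]

The third is an \'etale Deligne--Mumford stack. Indeed, let $\mathcal F$ be the sheaf $\umap_{P/}(Q,\ol M)$ on $T$, which is a fiber of $\umap(Q,\ol M)\to\umap(P,\ol M)$. By Lemma \ref{lem:fin}(3), $Y(T')=\Gamma(T',f^{-1}\mathcal F)$ for every $f:T'\to T$. This functor is represented by the slice over $\mathcal F$ of the ringed $\infty$-topos of $T$ (\cite[Section 6.3.5]{HTT}, \cite[Section 1.4.7]{SAG}).

Thus $W$ is a Deligne--Mumford stack, smooth over $T$. If $T'$ is discrete, then $M_{T'}$ is $n$-truncated, because it is an object of $\VV$. So $X(T')$ and $W(T')$ are $n$-truncated, and $W$ is $n$-Artin.

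\smallskip
\emph{Surjectivity.} Let $x$ be a geometric point of $T$, and put $Q_0=\ol M_x$. Lemma \ref{lem:local}(1) gives a presentation $Q_0\to\ol M$ near $x$. The composite $P\to Q_0\to\ol M$ agrees with the given map at $x$, hence near $x$ by Lemma \ref{lem:fin}(3). Lemma \ref{lem:free} now gives a chart $P\to Q\to M$ near $x$, with $\ol Q\simeq\ol M_x$ and $Q^\gp\simeq P^\gp\oplus\Lambda^r$. The monoid $Q$ is afp, by Lemma \ref{lem:fin}(1),(2) and the last claim of Lemma \ref{lem:local}(1). This chart is a lift of $T\to\VV$ to $U_Q^\circ$ near $x$.
\end{proof}

\subsection{Cotangent complexes}

For a connective $A$-module $I$ we have $GL_1(A\oplus I)\simeq GL_1(A)\times I$. Gabber's complex $\LL^G_{(A,Q)/(B,P)}$ is characterized as the module corepresenting log derivations, that is, sections of $(A\oplus I,Q\oplus I)\to(A,Q)$ under $(B,P)$ \cite{Rog,SSV}.

\begin{thm}\label{thm:cot}
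Parts (3) and (4) of Theorem \ref{thm:main} hold.
\end{thm}

\begin{proof}
Put $T=\spec A$ and $T_I=\spec(A\oplus I)$, and identify their \'etale $\infty$-topoi. For a log structure $M$ on $T$, let $\Def_M(I)$ be the anima of its extensions to $T_I$.

We first check that an extension $M'$ has type $\mu$ if $M$ does. We have $\ol{M'}=\ol M$. For coherent or fine $M$, the claim therefore follows from Lemma \ref{lem:local}(1), Lemma \ref{lem:free} with $P=0$, and Lemma \ref{lem:fin}(2). In the quasi-coherent case we may assume that $M$ has a chart $Q$. As $T$ is affine, $\Gamma(M')\to\Gamma(M)$ is an $I$-torsor. Its pullback $Q'\to Q$ satisfies $Q'/I\simeq Q$, so $Q'$ is a chart of $M'$ by Lemma \ref{lem:quot}(3).

\smallskip
(3) The stack of monoids $\DD=\OO/\OO^\times$ is the quotient of the smooth affine line by $GL_1$. It is $1$-Artin, so it has a $(-1)$-connective cotangent complex. The same then holds for $\map(Q,\DD)$, for every monoid $Q$. Indeed, $Q$ is built from $\Fr(1)$ by colimits. These become limits of functors, and the cotangent complex of such a limit is the colimit of the pulled back cotangent complexes.

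By Lemma \ref{lem:quot}(1), $M\mapsto\ol M$ identifies log structures with maps of sheaves of monoids $\delta:H\to\DD$ such that $\delta^{-1}(0)=0$. The inverse is $H\mapsto H\times_\DD\OO$. The preimage of $0$ under $\DD_{T_I}\to\DD_T$ is $0$, so $\Def_M(I)$ is the anima of lifts of $\ol M\to\DD_T$ to $\DD_{T_I}$. If $M$ has a chart $Q$, these are the same as lifts of $Q\to\DD_T$, by Lemma \ref{lem:quot}(3). Hence
\[
\Def_M(I)\simeq\map_A(K_M,I),
\]
where $K_M$ is the pullback of the cotangent complex of $\map(Q,\DD)$. This module is $(-1)$-connective and compatible with base change.

Now take a point $(f:T\to S,\ f^*L\to M)$ of $\RLog^\mu$. Its deformations relative to $S$ form the fiber of the restriction map $\Def_M(I)\to\Def_{f^*L}(I)$ over the constant extension. Suppose that both log structures have charts. By the Yoneda lemma for almost connective modules \cite[Section 17.2.1]{SAG}, restriction comes from a map $K_{f^*L}\to K_M$. Its cofiber corepresents the relative deformations, and is $(-1)$-connective and compatible with base change. In general charts exist on an \'etale cover of $T$. The resulting modules descend, and the descended module corepresents the deformations because $\RLog^\mu$ is a sheaf.

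\smallskip
(4) Let $M=Q^a$ on $T$, and let $p:T_I\to T$ be the projection. A map $\LL_{T/\RLog^\mu}\to I$ is a retraction $\rho:T_I\to T$ over $S$, together with an equivalence $\rho^*M\to p^*M$ under $L$ that extends the identity of $M$. Any map extending the identity is an equivalence, since it is the identity on $\ol M$. So these data are the retractions of $(T,M)\to(T_I,p^*M)$ over $(S,L)$.

Maps of log stacks into $\spet(A,Q)=(T,M)$ are maps of prelog rings from $(A,Q)$ to the global sections, and likewise for $(B,P)$. Since $\Gamma(p^*M)=\Gamma(M)\oplus I$, the retractions are the lifts under $(B,P)$ of $(A,Q)\to(A,\Gamma(M))$ to $(A\oplus I,\Gamma(M)\oplus I)$. These are the sections of $(A\oplus I,Q\oplus I)\to(A,Q)$ under $(B,P)$.
\end{proof}

\section{Comparisons and counterexamples}\label{sec:compare}

\subsection{The two finiteness conditions}

The following proof combines Squier's rewriting argument \cite{SOK} with Wall's method of attaching cells \cite{Wall}.

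\begin{prop}\label{prop:finite}
If $\Lambda[Q]$ is afp and the components of $Q$ are simply connected, then $Q$ is afp. In particular, every finitely generated discrete monoid is afp.
\end{prop}

\begin{proof}
All cells are attached in the category of monoids. For each $k\ge1$ we construct a monoid $Q_k$ with finitely many cells and simply connected components, and a $k$-connected map $Q_k\to Q$. Then $\tau_{\le k-1}Q\simeq\tau_{\le k-1}Q_k$, so $Q$ is $(k-1)$-finite.

Choose $\Fr(r)\to Q$ surjective on $\pi_0$. In the spectral context the fundamental groups of $\Fr(r)$ are products of symmetric groups. We kill them by attaching a $2$-cell along the transposition of $e+e$ for each generator $e$. In both contexts the $1$-truncation is now $\N^r$.

Order $\N^r$ lexicographically. The elements that are not least in their fiber over $\pi_0Q$ form an ideal. By Dickson's lemma it has finitely many generators $u_i$. Attach a $1$-cell from each $u_i$ to the least element $v_i$ of its fiber. The new fundamental groupoid is generated by the translates $w+u_i\to w+v_i$. Call a composite of these arrows a \emph{reduction} if it ends at the least element of a fiber. Every element has a reduction. For $i<j$, choose two reductions of the coordinatewise maximum of $u_i$ and $u_j$, starting with translates of the $i$-th and $j$-th cells, and attach a $2$-cell between them. Call the result $Q_1$. The map to $Q$ extends over all these cells.

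Any two reductions of an element $a$ are homotopic in $Q_1$, by induction on $a$. Indeed, let their first steps be $a\to a'$ and $a\to a''$. If these steps differ, a translate of one of the $2$-cells extends them to two homotopic reductions. In either case the induction hypothesis for $a'$ and $a''$ concludes. Hence every generating arrow commutes with reductions, and $\tau_{\le1}Q_1\simeq\pi_0Q$.

Given $Q_k$, the module $H_{k+1}(Q,Q_k)$ over the Noetherian ring $\Z[\pi_0Q]$ is finitely generated, by \eqref{eq:hilbert}. By the Hurewicz theorem it is the sum of the relative groups $\pi_{k+1}$ of the components. Attach $(k+1)$-cells along finitely many homogeneous generators to obtain $Q_{k+1}\to Q$. The map $Q_k\to Q_{k+1}$ is $k$-connected, and $H_{k+1}(Q_{k+1},Q_k)\to H_{k+1}(Q,Q_k)$ is surjective. So $H_i(Q,Q_{k+1})=0$ for $i\le k+1$, and $Q_{k+1}\to Q$ is $(k+1)$-connected.
\end{proof}

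\subsection{The interior of the admissible locus}

\begin{prop}\label{prop:interior}
Let $M$ be an object of $\RLog^{\rm coh}$.
\begin{enumerate}
\item If $\ol M_x/F$ is $n$-truncated for every $x$ and every face $F$ of $\ol M_x$, then $\ol M$ is $n$-truncated and $M$ lies in $\RLog^{n,\rm coh}$.
\item In the derived context, if $M$ is $n$-admissible, then it lies in $\RLog^{n+1,\rm coh}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) An iterated quotient by faces is a quotient by a face. So the hypothesis defines an open substack, by Lemma \ref{lem:local}(1), and we must show that its objects are $n$-admissible.

Locally choose a presentation $c:Q_0\to\ol M$ with $Q_0=\ol M_x$. Let $\Sigma$ be the finite space of faces of $Q_0$, with basic open sets $\{F: q\in F\}$. The map $y\mapsto c_y^{-1}(0)$ to $\Sigma$ is continuous, and $c^{-1}(0)$ is the inverse image of the tautological subsheaf of $Q_0$. So $\ol M$ is the inverse image of a sheaf on $\Sigma$ with stalks $Q_0/F$. Sheaves on $\Sigma$ are diagrams on a finite poset, so this sheaf is $n$-truncated. Thus $\ol M$ is $n$-truncated. On the classical truncation the log structure is a torsor over $\ol M$ under a discrete group, so it is $n$-truncated too.

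(2) Let $N$ be the stalk at $x$ of the log structure on the classical truncation. The quotients in (1) are the $N/F$ for faces $F\subset N$. Let $f\in F$ lift the sum of a finite set of generators of $\pi_0\ol F$. Then $F[-f]=F\sqcup_\N\Z$ is a group, and $N/F\simeq N[-f]/F[-f]$. Both localizations are sequential colimits along addition of $f$, so they are $n$-truncated. Hence $N/F$ is $(n+1)$-truncated, and (1) applies.
\end{proof}

\begin{thm}\label{thm:zero}
A log structure $M$ is $0$-admissible and Z-fine if and only if it is coherent and every $\ol M_x$ is discrete and integral. These log structures form an open substack of $\RLog^{\rm coh}$. If $L$ is Z-coherent, this substack is $1$-Artin and locally almost of finite presentation over $S$.
\end{thm}

\begin{proof}
Let $M$ be $0$-admissible with a Z-fine chart $Q$. On the classical truncation, its stalk at $x$ is the ordinary pushout of $\pi_0Q$ along a map from a face to the group $\pi_0\OO_x^\times$. Such a pushout is integral. The units therefore act freely, and $\ol M_x$ is discrete, integral and finitely generated. By Proposition \ref{prop:finite} it is afp. Lemma \ref{lem:local}(1), Lemma \ref{lem:free} and Lemma \ref{lem:fin}(2) now show that $M$ is coherent.

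Conversely, let $Q_0$ be discrete and integral, and let $F$ be a face. The bar construction for $Q_0/F$ is the nerve of a preorder whose components are filtered. So $Q_0/F$ is discrete and integral. It follows that the condition on the stalks is open. By Proposition \ref{prop:interior}(1), it implies that $\ol M$ is discrete and that $M$ is $0$-admissible. Lemma \ref{lem:free} gives afp charts $Q$ with $\ol Q\simeq\ol M_x$ and $Q^\gp\simeq\Lambda^r$. The group $\pi_0Q^\times$ acts freely on $\pi_0Q$ with integral quotient, so $\pi_0Q$ is integral and $M$ is Z-fine. In fact $\pi_0Q\subset\Z^r$, so $\Z[\pi_0Q]$ is even a domain.

The last assertion is the second case of Theorem \ref{thm:atlas}.
\end{proof}

\subsection{Counterexamples}

Let $S=\spec k$ with $k=\ol{\mathbb F}_2$, and let $L$ be trivial. The examples are given by simplicial commutative monoids, so they apply in both contexts.

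\begin{exmp}[The $n$-admissible locus is not Artin]\label{ex:open}
Let $n\ge0$, and let $K$ be a simplicial abelian group of type $K(\Z/2,n)$. Define
\[
F=\{0\}\sqcup(\N_{>0}\times K)\subset\N\times K,\qquad Q=F\sqcup(\N\times\N_{>0}),
\]
where the face $F$ acts on the second piece through its projection to $\N\times\{0\}$. Map $Q\to\N^2\to k[t]$ by $(1,0)\mapsto t$ and $(0,1)\mapsto0$. By \eqref{eq:hilbert}, the associated log structure $M$ is Z-coherent, and it is Z-fine if $n\ge1$. For $n\ne1$ it is also coherent, by Proposition \ref{prop:finite}. Its restriction $M_j$ to $k[t]/t^j$ is $Q\times\OO^\times$, which is $n$-admissible. We claim that \emph{no Artin substack $\mathcal X\subset\RLog^{\rm qcoh}$ containing all the $M_j$ consists of $n$-admissible objects.}

Lift the $M_j$ successively to a smooth atlas of $\mathcal X$. This gives $M'\in\mathcal X(k[[t]])$ with compatible reductions $M_j$. Since $k[[t]]$ is strictly henselian, $M'$ has a chart $Q'$. Let $F_0\subset F_1\subset Q'$ be the faces of elements whose images are invertible and nonzero, respectively. Then $Q'/F_0\simeq Q$. A power series is nonzero exactly when it is nonzero modulo some $t^j$, so $F_1/F_0$ corresponds to $F$. The stalk of $\ol{M'}$ at a geometric generic point $\spec\Omega$ is therefore $Q/F$.

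The group completion theorem gives $F^\gp=\Z\times K$. The component of $Q/F$ coming from $\N\times\{1\}$ is the connected monoid $\N/F\simeq\Z/F^\gp\simeq BK$. The map $M'_\Omega\to Q/F$ is an $\Omega^\times$-torsor. It is trivial over $BK$, because $\Omega^\times$ has no $2$-torsion. So $M'_\Omega$ has nonzero $\pi_{n+1}$, which proves the claim.

Admissibility was tested only over $k[t]/t^j$ and $\Omega$, where the conditions on the chart and on the sheaf coincide. The same computation for $M$ itself shows that $n$-admissibility is not an open condition.
\end{exmp}

\begin{exmp}[Z-coherence does not give finite presentation]\label{ex:finite}
Let $G$ be the direct sum, indexed by $\N$, of copies of a nontrivial acyclic group, such as Higman's group \cite{DV}. Let $Q=\coprod_{a\in\N}Q_a$, where $Q_1=BG$ and all other $Q_a$ are points, and send $Q_a$ to $0\in k$ for $a>0$. As $G$ is acyclic, $\Lambda[Q]\simeq\Lambda[\N]$. So $M=Q\times\OO^\times$ is Z-fine and $1$-admissible. The only quotients of $Q$ by faces are $Q$ and $0$, so the problem of Example \ref{ex:open} does not occur.

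Let $A$ be the ring of eventually constant sequences in $k$. It is a filtered colimit of finite products of copies of $k$, and its spectrum is $\N\cup\{\infty\}$. The constant sheaf $G$ on $\spec A$ has an automorphism that exchanges the summands $i$ and $i+1$ at the point $i$, and is the identity at $\infty$. It is well defined because each element of $G$ has finite support. It induces an automorphism of $M_A$. The corresponding outer automorphism of $G$ is trivial at $\infty$ and at no other point, so this automorphism does not come from a finite stage of the colimit. Hence no substack of $\RLog^{\rm qcoh}$ containing $M$ is locally almost of finite presentation.
\end{exmp}

\begin{exmp}[Z-fine structures are not closed under deformation]\label{ex:fine}
Let $Q=\Z\sqcup\N_{>0}$, where the group of units $\Z$ acts trivially on the ideal $\N_{>0}$. Map $Q$ to $k[\epsilon]/\epsilon^2$ by sending the generator of $\Z$ to $1+\epsilon$ and the ideal to $0$. Modulo $\epsilon$, the associated log structure $M$ has the afp chart $Q/\Z$, with $\pi_0(Q/\Z)=\N$. So its reduction is Z-fine. But the unit $1+\epsilon$ fixes an element of $\pi_0M$. Thus $\pi_0M$ is not integral, and $M$ has no chart with integral $\pi_0$.
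\end{exmp}

\end{document}
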